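\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1. }}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}

\title[Higher integrability by comparison with averages]{Higher integrability under $(p,q)$-growth by comparison with averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Sch\"affner's theorem that local minimizers $u:\Omega\subset\R^n\to\R^N$ of convex functionals $\int_\Omega f(Du)\,dx$ with controlled $(p,q)$-growth lie in $W^{1,q}_{\rm loc}$ if $2\leq p<q$ and $\frac qp<1+\frac2{n-1}$. The proof compares the translates of $u$ with their average. It needs no regularized problems, no Euler--Lagrange equation, no second derivatives of $u$ and no Sobolev inequality on spheres. With one additional argument it also covers the borderline case $\frac qp=1+\frac2{n-1}$.
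\end{abstract}

\maketitle

\section{Introduction}

This note concerns the gradient integrability of local minimizers of
\begin{equation}\label{eq:int}
\mathcal F[u]:=\int_\Omega f(Du)\,dx .
\end{equation}
Here $\Omega\subset\R^n$ is open, $n\geq2$, the map $u$ takes values in $\R^N$, $N\geq1$, and the integrand has controlled $(p,q)$-growth in the following sense.

\begin{assumption}\label{ass:1}
The function $f:\R^{N\times n}\to\R$ is of class $C^2$ and, for some constants $0<\nu\leq L<\infty$ and all $z,\xi\in\R^{N\times n}$,
\begin{equation*}
\begin{cases}
\nu|z|^p\leq f(z)\leq L(1+|z|^q),\\
\nu|z|^{p-2}|\xi|^2\leq\langle\partial^2f(z)\xi,\xi\rangle\leq L(1+|z|^2)^{\frac{q-2}2}|\xi|^2 .
\end{cases}
\end{equation*}
\end{assumption}

Finite energy only gives $Du\in L^p_{\rm loc}$, whereas the estimates of Marcellini \cite{Mar89,Mar91} start from $Du\in L^q_{\rm loc}$. For $2\leq p<q$, this gap has been closed
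\begin{itemize}
\item[(A)] if $\frac qp<1+\frac2n$, by Esposito, Leonetti and Mingione \cite{ELM99,ELM02};
\item[(B)] if $\frac qp<1+\frac2{n-1}$ and $n\geq3$, by Bella and Sch\"affner \cite{BS20} for $N=1$ and non-degenerate integrands, and by Sch\"affner \cite{S21} in general.
\end{itemize}
Our aim is an elementary proof of (B). Minimality is understood as in \cite{S21}.

\begin{definition}
A map $u\in W^{1,1}_{\rm loc}(\Omega,\R^N)$ with $f(Du)\in L^1_{\rm loc}(\Omega)$ is a local minimizer of $\mathcal F$ if every $\varphi\in W^{1,1}(\Omega,\R^N)$ with compact support in $\Omega$ satisfies
\begin{equation*}
\int_{{\rm supp}\,\varphi}f(Du)\,dx\leq\int_{{\rm supp}\,\varphi}f(Du+D\varphi)\,dx .
\end{equation*}
\end{definition}

For $n\geq3$, the following statement is the main theorem of \cite{S21}.

\begin{theorem}\label{T:1}
Let $n\geq2$, $N\geq1$, and let Assumption~\ref{ass:1} hold with $2\leq p<q$ and
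\begin{equation}\label{eq:pq}
\frac qp<1+\frac2{n-1}.
\end{equation}
Then every local minimizer of \eqref{eq:int} belongs to $W^{1,q}_{\rm loc}(\Omega,\R^N)$.
\end{theorem}

Sections~\ref{sec:prelim} and~\ref{sec:T1} contain the whole proof. The same lemmas give the following supplement, which plays no role in the proof of Theorem~\ref{T:1}. We write $V(z):=|z|^{\frac{p-2}2}z$.

\begin{theorem}\label{T:2}
Let $n\geq2$, $N\geq1$, and let Assumption~\ref{ass:1} hold with $2\leq p<q$ and $\frac qp\leq1+\frac2{n-1}$. Then every local minimizer $u$ of \eqref{eq:int} satisfies $u\in W^{1,q}_{\rm loc}(\Omega,\R^N)$ and $V(Du)\in W^{1,2}_{\rm loc}(\Omega,\R^{N\times n})$. Under \eqref{eq:pq}, we have in addition, for all $B_R(x_0)\Subset\Omega$,
\begin{equation}\label{est:T2}
\biggl(\fint_{B_{R/2}(x_0)}|Du|^q\,dx\biggr)^{\frac pq}+R^2\fint_{B_{R/2}(x_0)}|D(V(Du))|^2\,dx\leq c\biggl(\fint_{B_R(x_0)}1+|Du|^p\,dx\biggr)^\alpha,
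\end{equation}
where $c=c(\frac L\nu,n,N,p,q)$, $\alpha:=\frac{q/p-\beta}{1-\beta}$ and $\beta:=\frac{n-1}2(\frac qp-1)$.
\end{theorem}

Estimate \eqref{est:T2} recovers the quantitative version of Theorem~\ref{T:1} in \cite[Section~3]{S21}: the exponent $\alpha$ is the same for $n\geq4$ and smaller for $n=2,3$. We are not aware of an earlier treatment of the case $\frac qp=1+\frac2{n-1}$.

\smallskip

The proof in \cite{S21} works with a two-parameter family of regularized problems. Their Euler--Lagrange equations are differentiated, the cut-off function in the resulting Caccioppoli inequality is optimized, and Sobolev and interpolation inequalities are applied on spheres. The second derivatives are then absorbed by an iteration, and two limit passages lead back to $u$. For a related class of integrands, De Filippis, Koch and Kristensen \cite{DKK24} streamline the optimization by working directly on spheres, but they too rely on regularization, second derivatives and the spherical Sobolev inequality.

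We argue on $u$ itself. Let $u_\delta$ be the average of the translates $u(\cdot+y)$, $|y|<\delta$. Each translate is a local minimizer, and we compare it with $u_\delta$ by means of a cut-off function. The error caused by the cut-off is linear in $u_\delta-u(\cdot+y)$, so \emph{it has mean zero in $y$}. After averaging the comparison inequalities, only a term of order $\delta^2$ survives, and this term involves nothing but averages of $|Du|^p$ over balls of radius $\delta$. In general such averages are $O(\delta^{-n})$, but on most spheres they are $O(\delta^{1-n})$, and we let the cut-off vary only there. The total error is then $O(\delta^{2-(n-1)(\frac qp-1)})$, and the exponent is positive exactly under \eqref{eq:pq}. This improves the integrability of $Du$ by a fixed amount, and finitely many repetitions reach $L^q$.

Several ingredients have precedents. The gain of one dimension through a radial cut-off adapted to the solution is due to Bella and Sch\"affner \cite{BS21,BS20}, and Lemma~\ref{L:cutoff} is a simple variant of their idea. The selection of thin shells with little energy is also used by Fonseca and Mal\'y \cite{FM97}. Savar\'e \cite{Sav98} obtains regularity by comparison with localized translations. Peletier, Planqu\'e and R\"oger \cite{PPR07} measure Sobolev regularity by the defect in Jensen's inequality and, in a different problem, bound this defect through minimality. Combining convexity with the $q$-th power of a cut-off is familiar from proofs of local boundedness, see, e.g., \cite{HS21}, and raising the exponent in finitely many steps is in the spirit of \cite{ELM99}. What we add is the averaged comparison of Lemma~\ref{L:gap}, which acts as a Caccioppoli inequality for minimizers that merely have finite energy.

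\section{Preliminary results}\label{sec:prelim}

From now on, Assumption~\ref{ass:1} holds with $2\leq p<q$ and $\frac qp\leq1+\frac2{n-1}$, and $u$ is a local minimizer. Dividing $f$ by $\nu$, we arrange $\nu=1$. The symbol $\lesssim$ hides constants that depend only on $L,n,N,p,q$. Since $R^{-1}u(x_0+R\,\cdot)$ is a local minimizer for the same integrand, we may assume $B_1\Subset\Omega$, where $B_r:=B_r(0)$. We set
\begin{equation*}
g_\delta(x):=\fint_{B_\delta}g(x+y)\,dy,\qquad H:=1+|Du|,\qquad \Gamma_\delta:=(f(Du))_\delta-f(Du_\delta),
\end{equation*}
and $g_\delta^\theta$ stands for $(g_\delta)^\theta$. Note that $Du_\delta=(Du)_\delta$ is continuous and that $\Gamma_\delta\geq0$ by Jensen's inequality.

We use two standard facts. First, Taylor's formula and Assumption~\ref{ass:1} give
\begin{equation}\label{est:taylor}
(|z|+|\xi|)^{p-2}|\xi|^2\lesssim f(z+\xi)-f(z)-\langle\partial f(z),\xi\rangle\lesssim(1+|z|)^{q-2}|\xi|^2+|\xi|^q .
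\end{equation}
For the lower bound, observe that $\int_0^1(1-s)|z+s\xi|^{p-2}\,ds$ is $(p-2)$-homogeneous in $(z,\xi)$, and is continuous and positive on $\{|z|+|\xi|=1\}$. Second, since $\frac1p-\frac1q=\frac1p(1-\frac pq)\leq\frac1{n+1}$, the Sobolev--Poincar\'e inequality on a ball $B_\delta(x)\subset B_1$ reads
\begin{equation}\label{est:poincare}
\biggl(\fint_{B_\delta}|u(x+y)-u_\delta(x)|^q\,dy\biggr)^{\frac1q}\lesssim\delta\,(|Du|^p)_\delta^{\frac1p}(x).
\end{equation}

The first lemma is the only place where minimality enters.

\begin{lemma}\label{L:gap}
Let $0<\delta<1$, and let $\eta$ be Lipschitz with $0\leq\eta\leq\ind_{B_{1-\delta}}$ and $\delta|\nabla\eta|\leq1$. Then
\begin{equation}\label{est:gap}
\int\eta^q\,\Gamma_\delta\,dx\lesssim\delta^2\int|\nabla\eta|^2(H^p)_\delta^{\frac qp}\,dx .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{L:gap}]
For $y\in B_\delta$, the translate $u^y:=u(\cdot+y)$ is a local minimizer in $\Omega-y\supset{\rm supp}\,\eta$. The competitor $u^y+\eta^q(u_\delta-u^y)$ has the gradient
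\begin{equation*}
(1-\eta^q)Du^y+\eta^q(Du_\delta+\xi^y),\qquad\mbox{where}\quad\xi^y:=\frac q\eta\,(u_\delta-u^y)\otimes\nabla\eta
\end{equation*}
on $\{\eta>0\}$ and $\xi^y:=0$ elsewhere. By minimality and convexity,
\begin{equation*}
\int_{{\rm supp}\,\eta}f(Du^y)\,dx\leq\int_{{\rm supp}\,\eta}(1-\eta^q)f(Du^y)+\eta^qf(Du_\delta+\xi^y)\,dx .
\end{equation*}
The left-hand side is finite, and so $\int\eta^qf(Du^y)\,dx\leq\int\eta^qf(Du_\delta+\xi^y)\,dx$. We average over $y\in B_\delta$ and subtract $\int\eta^qf(Du_\delta)\,dx<\infty$. Since $\fint_{B_\delta}\xi^y(x)\,dy=0$ for a.e.\ $x$, the linear term in \eqref{est:taylor} drops out and we find
\begin{align*}
\int\eta^q\,\Gamma_\delta\,dx&\leq\int\eta^q\fint_{B_\delta}\bigl(f(Du_\delta+\xi^y)-f(Du_\delta)\bigr)\,dy\,dx\\
&\lesssim\int\eta^q\fint_{B_\delta}\bigl((1+|Du_\delta|)^{q-2}|\xi^y|^2+|\xi^y|^q\bigr)\,dy\,dx .
\end{align*}
Put $m:=(H^p)_\delta^{1/p}$. Then $1+|Du_\delta|\leq m$, and \eqref{est:poincare} gives, on $\{\eta>0\}$,
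\begin{equation*}
\biggl(\fint_{B_\delta}|\xi^y|^2\,dy\biggr)^{\frac12}\leq\biggl(\fint_{B_\delta}|\xi^y|^q\,dy\biggr)^{\frac1q}\lesssim\frac{\delta|\nabla\eta|}\eta\,m .
\end{equation*}
Hence $\int\eta^q\,\Gamma_\delta\,dx\lesssim\int(\eta^{q-2}|\delta\nabla\eta|^2+|\delta\nabla\eta|^q)\,m^q\,dx$. This implies \eqref{est:gap}, because $\eta\leq1$, $\delta|\nabla\eta|\leq1$ and $q\geq2$.
\end{proof}

Next we note that $\Gamma_\delta$ controls the large values of $Du$.

\begin{lemma}\label{L:tail}
Let $t\geq p$ be such that $M_t:=2(\fint_{B_1}H^t\,dx)^{1/t}$ is finite. If $\rho,\delta>0$ and $\rho+2\delta\leq1$, then
\begin{equation*}
\int_{B_\rho\cap\{|Du|>M_t\delta^{-n/t}\}}|Du|^p\,dx\lesssim\int_{B_{\rho+\delta}}\Gamma_\delta\,dx .
\end{equation*}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{L:tail}]
Let $A$ be the domain of integration on the left, and let $x\in B_{\rho+\delta}$. We have $|Du_\delta(x)|\leq(H^t)_\delta^{1/t}(x)\leq\frac12M_t\delta^{-n/t}$, and therefore $|Du-Du_\delta(x)|\geq\frac12|Du|$ on $A$. We use the lower bound in \eqref{est:taylor} with $z=Du_\delta(x)$ and $\xi=Du(y)-z$, and average over $y\in B_\delta(x)$. The linear term vanishes again, so that
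\begin{equation*}
\Gamma_\delta(x)\gtrsim\fint_{B_\delta(x)}|Du(y)-Du_\delta(x)|^p\,dy\gtrsim(\ind_A|Du|^p)_\delta(x).
\end{equation*}
By Fubini's theorem, the integral of the last expression over $B_{\rho+\delta}$ equals $\int_A|Du|^p\,dx$.
\end{proof}

The last lemma accounts for the number $n-1$ in \eqref{eq:pq}.

\begin{lemma}\label{L:cutoff}
Let $0<\rho<\sigma\leq1$, $0<\delta\leq\frac{\sigma-\rho}4$, $1\leq\theta\leq\frac qp$ and $0\leq g\in L^1(B_\sigma)$. There is a Lipschitz function $\eta$ with $\ind_{B_{\rho+\delta}}\leq\eta\leq\ind_{B_{\sigma-\delta}}$ and $|\nabla\eta|\leq\frac4{\sigma-\rho}$ such that
\begin{equation*}
\int|\nabla\eta|^2g_\delta^\theta\,dx\lesssim\frac{\delta^{-(n-1)(\theta-1)}}{(\sigma-\rho)^{1+\theta}}\biggl(\int_{B_\sigma}g\,dx\biggr)^\theta .
\end{equation*}
In particular, $\eta$ is admissible in Lemma~\ref{L:gap}.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{L:cutoff}]
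Put $d:=\sigma-\rho$ and $I:=\int_{B_\sigma}g\,dx$, and let $a(r)$ be the integral of $g$ over the shell $\{x\in B_\sigma:r-\delta<|x|<r+\delta\}$. Then $\int_\R a\,dr=2\delta I$. By Chebyshev's inequality, the set
\begin{equation*}
G:=\{r\in(\rho+\delta,\sigma-\delta):a(r)\leq8\delta I/d\}
\end{equation*}
has measure $|G|\geq\frac d2-\frac d4=\frac d4$. Define $\eta(x):=|G|^{-1}\int_{|x|}^\infty\ind_G\,dr$, so that $|\nabla\eta(x)|\leq\frac4d\ind_G(|x|)$ a.e. If $|x|\in G$, then $B_\delta(x)$ lies in the shell of radius $|x|$, whence $g_\delta(x)\leq a(|x|)/|B_\delta|\lesssim\delta^{1-n}I/d$. Consequently,
\begin{equation*}
\int|\nabla\eta|^2g_\delta^\theta\,dx\lesssim\frac1{d^2}\biggl(\frac{\delta^{1-n}I}d\biggr)^{\theta-1}\int_{B_{\sigma-\delta}}g_\delta\,dx,
\end{equation*}
and the last integral is at most $I$.
\end{proof}

\section{Higher integrability - Proof of Theorem~\ref{T:1}}\label{sec:T1}

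\begin{proof}[Proof of Theorem~\ref{T:1}]
Set $\kappa:=\frac1n((n+1)p-(n-1)q)$. The standing assumptions of Section~\ref{sec:prelim} give $\kappa\geq0$, and \eqref{eq:pq} means $\kappa>0$.

\step 1 Gain of integrability.

We show, without using $\kappa>0$, that for $t\in[p,q]$
\begin{equation}\label{eq:gain}
Du\in L^t_{\rm loc}(\Omega)\quad\Longrightarrow\quad Du\in L^s_{\rm loc}(\Omega)\quad\mbox{for all }1\leq s<t+\kappa+\frac{t-p}n .
\end{equation}
By translation and scaling, it is enough to prove $Du\in L^s(B_{1/2})$ when $B_1\Subset\Omega$. For $0<\delta\leq\frac18$, take $\eta$ from Lemma~\ref{L:cutoff} with $\rho=\frac12$, $\sigma=1$, $g=H^t$ and $\theta=\frac qt$, and put $\lambda:=M_t\delta^{-n/t}$. Jensen's inequality gives $(H^p)_\delta^{q/p}\leq g_\delta^{q/t}$. Applying Lemmas~\ref{L:tail}, \ref{L:gap} and~\ref{L:cutoff} in this order, we get
\begin{equation*}
\lambda^p\,\bigl|B_{1/2}\cap\{|Du|>\lambda\}\bigr|\lesssim\int\eta^q\,\Gamma_\delta\,dx\lesssim\delta^2\int|\nabla\eta|^2g_\delta^{\frac qt}\,dx\lesssim M_t^q\,\delta^{2-(n-1)(\frac qt-1)} .
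\end{equation*}
We substitute $\delta=(M_t/\lambda)^{t/n}$. For all $\lambda\geq8^{n/t}M_t$, and with $C$ independent of $\lambda$, this yields
\begin{equation*}
\bigl|B_{1/2}\cap\{|Du|>\lambda\}\bigr|\leq C\lambda^{-\bar s},\qquad\bar s:=p+\frac{(n+1)t-(n-1)q}n=t+\kappa+\frac{t-p}n .
\end{equation*}
Thus $Du\in L^s(B_{1/2})$ for every $s<\bar s$.

\step 2 Conclusion.

Finite energy gives $Du\in L^p_{\rm loc}(\Omega)$. As long as the exponent is below $q$, \eqref{eq:gain} allows us to raise it by $\frac\kappa2>0$. After finitely many steps $Du\in L^q_{\rm loc}(\Omega)$, and $u\in L^q_{\rm loc}(\Omega)$ holds by \eqref{est:poincare}.
\end{proof}

\section{Borderline case and higher differentiability - Proof of Theorem~\ref{T:2}}

\begin{proof}[Proof of Theorem~\ref{T:2}]
We write $\gamma:=\frac qp$ and assume again $B_1\Subset\Omega$.

\step 1 Higher integrability if $(n-1)(\gamma-1)=2$.

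It suffices to find some $t>p$ with $Du\in L^t(B_{1/2})$. Indeed, \eqref{eq:gain} with $B_{1/2}$ in place of $\Omega$ then raises the exponent by $\frac{t-p}{2n}$ at each step, and so $Du\in L^q_{\rm loc}(B_{1/2})$.

For $k\geq0$ let $r_k:=\frac12+2^{-k-1}$ and $\delta_k:=\delta_0^{\gamma^k}$, where $\delta_0\in(0,1)$ is so small that $\delta_{k+1}\leq2^{-k-4}$ for all $k$. Put
\begin{equation*}
\lambda_k:=M_p\delta_k^{-n/p},\qquad T_k:=\int_{B_{r_k}\cap\{|Du|>\lambda_k\}}|Du|^p\,dx .
\end{equation*}
The constants $C,C_1,C_2\geq1$ below may depend on $M_p$, but not on $k$ or $\delta_0$. For fixed $k$, split $1+|Du|^p=g+h$ with $g:=|Du|^p\ind_{\{|Du|>\lambda_k\}}$. Then $0\leq h\leq C\delta_k^{-n}$ and $\int_{B_1}h\,dx\leq C$. We apply the three lemmas with this $g$ and with $t=p$, $\theta=\gamma$, $\rho=r_{k+1}$, $\sigma=r_k$, $\delta=\delta_{k+1}=\delta_k^\gamma$, and obtain
\begin{equation*}
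T_{k+1}\lesssim\delta^2\int|\nabla\eta|^2(g_\delta^\gamma+h_\delta^\gamma)\,dx\leq C\,2^{(1+\gamma)k}\bigl(T_k^\gamma+\delta_k^{2\gamma-n(\gamma-1)}\bigr).
\end{equation*}
Since $2\gamma-n(\gamma-1)=\gamma-1$, the numbers $Y_k:=T_k+\delta_k^{1-1/\gamma}$ satisfy $Y_{k+1}\leq C_1^{k+1}Y_k^\gamma$. It follows that
\begin{equation*}
Y_k\leq(C_2Y_0)^{\gamma^k},\qquad\mbox{where}\quad C_2:=C_1^{\sum_{j\geq1}j\gamma^{-j}} .
\end{equation*}
Because $Du\in L^p(B_1)$, we have $Y_0\to0$ as $\delta_0\to0$. Fix $\delta_0$ such that $C_2Y_0<1$, and define $\e>0$ by $C_2Y_0=\delta_0^\e$. Then $T_k\leq\delta_k^\e$, and for $0<s<\frac{\e p}{\gamma n}$ we conclude
\begin{equation*}
\int_{B_{1/2}\cap\{|Du|>\lambda_0\}}|Du|^{p+s}\,dx\leq\sum_{k\geq0}\lambda_{k+1}^sT_k\leq M_p^s\sum_{k\geq0}\delta_k^{\e-s\gamma n/p}<\infty .
\end{equation*}

\step 2 Higher differentiability.

Let $W:=V(Du)$, and let $\phi^\delta$ be a standard mollifier supported in $B_\delta$. Using $\int\nabla\phi^\delta\,dx=0$, the bound $|V(z+\xi)-V(z)|^2\lesssim(|z|+|\xi|)^{p-2}|\xi|^2$ and \eqref{est:taylor}, we find
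\begin{equation*}
\delta^2|D(\phi^\delta*W)(x)|^2\lesssim\fint_{B_\delta(x)}|W(y)-V(Du_\delta(x))|^2\,dy\lesssim\Gamma_\delta(x).
\end{equation*}
By Theorem~\ref{T:1} and Step~1, $(H^p)_\delta^{q/p}\leq(H^q)_\delta\to H^q$ in $L^1_{\rm loc}$ as $\delta\to0$. Hence Lemma~\ref{L:gap} shows that $\phi^\delta*W$ stays bounded in $W^{1,2}_{\rm loc}(B_1)$. Therefore $W\in W^{1,2}_{\rm loc}$ and, by lower semicontinuity,
\begin{equation}\label{est:caccio}
\int\zeta^q|DW|^2\,dx\lesssim\int|\nabla\zeta|^2H^q\,dx
\end{equation}
for every Lipschitz function $0\leq\zeta\leq1$ with compact support in $B_1$.

\step 3 Proof of \eqref{est:T2}.

Assume \eqref{eq:pq}, that is, $\beta<1$. Set $w:=1+|W|$, $E:=\int_{B_1}w^2\,dx$ and $\Psi(r):=E+\int_{B_r}|DW|^2\,dx$. Given $\frac12\leq\rho<\sigma\leq\frac34$, we take $\eta$ from Lemma~\ref{L:cutoff} with
\begin{equation*}
\delta:=\frac{\sigma-\rho}4\biggl(\frac E{\Psi(\sigma)}\biggr)^{\frac12},\qquad g:=w^2+\delta^2|DW|^2,\qquad\theta:=\gamma .
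\end{equation*}
Then $\int_{B_\sigma}g\,dx\leq2E$. As $\frac12-\frac1{2\gamma}<\frac1n$, the Sobolev inequality on balls of radius $\delta$ gives $(H^q)_\delta\lesssim(w^{2\gamma})_\delta\lesssim g_\delta^\gamma$. The function $\zeta:=\eta_\delta$ equals $1$ on $B_\rho$, vanishes outside $B_\sigma$ and satisfies $|\nabla\zeta|^2\leq(|\nabla\eta|^2)_\delta$. So \eqref{est:caccio}, Fubini's theorem and Lemma~\ref{L:cutoff} yield
\begin{equation*}
\int_{B_\rho}|DW|^2\,dx\lesssim\int|\nabla\eta|^2(H^q)_\delta\,dx\lesssim\frac{\delta^{-2\beta}E^\gamma}{(\sigma-\rho)^{1+\gamma}}\lesssim\frac{E^{\gamma-\beta}\,\Psi(\sigma)^\beta}{(\sigma-\rho)^{1+\gamma+2\beta}} .
\end{equation*}
Since $E\geq|B_1|$ and $\alpha>1$, Young's inequality turns this into
\begin{equation*}
\Psi(\rho)\leq\tfrac12\Psi(\sigma)+K(\sigma-\rho)^{-b},\qquad\mbox{with}\quad K\lesssim E^\alpha,\quad b:=\frac{1+\gamma+2\beta}{1-\beta}.
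\end{equation*}
A bounded function $\Psi\geq0$ with this property for all $\frac12\leq\rho<\sigma\leq\frac34$ satisfies $\Psi(\frac12)\leq c(b)K$, see \cite[Lemma~6.1]{Giu}. Finally, the Sobolev inequality gives $\|Du\|_{L^q(B_{1/2})}^p=\|W\|_{L^{2\gamma}(B_{1/2})}^2\lesssim\Psi(\frac12)$. This proves \eqref{est:T2} for the unit ball, and the general case follows by scaling.
\end{proof}

\end{document}
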